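\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Propagation of Chaos\\ for a Thermostated Kinetic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
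We study $N$ particles on the torus $\T^d$ that are driven by a constant field, scattered at
random without change of speed, and held at fixed total kinetic energy by a Gaussian thermostat.
Bonetto, Carlen, Esposito, Lebowitz and Marra proved that, for independent initial data with a
finite fourth moment, this system is governed as $N\to\infty$ by a Vlasov-Boltzmann equation. We
derive their theorem from a coupling, one algebraic identity and Gronwall's inequality. The proof
needs only a finite second moment. Under the original hypothesis it gives an explicit error of
order $N^{-1/2}$.
\end{abstract}

\section{Introduction}

A kinetic equation describes a large system through the distribution of a single particle. To
justify such a description one shows that any fixed number of particles, if independent at the
start, stay independent in the limit $N\to\infty$. Kac \cite{Kac} introduced this property, now
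called propagation of chaos. For mean-field interactions with Lipschitz coefficients there is a
very short route to it, presented in Sznitman's lectures \cite{Sz}: run the system next to $N$
independent copies of the limiting process, and bound the distance between the two by Gronwall's
inequality.

The system considered here is a model of electrical conduction. It descends from the thermostated
Lorentz gas of Moran and Hoover \cite{MH} and from its many-particle version with random
scatterers \cite{BDLR}. Its only interaction is a common friction coefficient, which is a current
divided by an energy. The resulting force has no global Lipschitz bound, so the standard theorem
does not apply as it stands.

Propagation of chaos for this model was proved by Bonetto, Carlen, Esposito, Lebowitz and Marra
\cite{BCELM}, and we know of no other proof. Carlen, Mustafa and Wennberg \cite{CMW} extended
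their strategy to a model with binary collisions. Cortez and Tossounian \cite{CT} used couplings
for a different thermostat, which acts by rescaling. Recently Castorrini \cite{Ca} studied the
mean-field limit with fixed scatterers, exploiting the fact that the interaction passes through a
single scalar.

The proof in \cite{BCELM} compares the interacting system, called the A process, with a system of
independent particles, called the B process. The difference of the two forces is evaluated on the
B path and then transported by the derivative of the nonlinear A flow. The bound on this
derivative degenerates at low energy, and the B process does not conserve energy. One therefore
needs a Lyapunov exponent estimate, a lower bound on the B energy over a whole time interval,
propagation of the fourth moment, and an induction over collisions that keeps the segment between
the two configurations away from low energies. The theorem is then extracted through empirical
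measures, and a further argument restores the positions.

We keep the two processes and exchange their roles. The difference of the forces is evaluated on
the A path, whose energy is constant, and transported by the B flow, which is affine. The
difference then contains a factor that cancels the singularity of the friction; see
\eqref{key}. None of the steps just listed is needed, and no exceptional event has to be removed.

The B process and the closed equation for the current, used in the appendix, come from
\cite{BCELM}. The Gronwall scheme is the classical one of \cite{Sz}. In place of the distance
preserving pairing of collisions in \cite{BCELM} we use the parallel coupling on the sphere,
which goes back to Tanaka \cite{Ta}; see Rousset \cite{Ro} for its geometric form. All of these
are proved below in the form in which we use them.

\subsection{The particle system and its kinetic equation}

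A configuration consists of positions $\Q=(\q_1,\dots,\q_N)\in\T^{dN}$ and velocities
$\V=(\vv_1,\dots,\vv_N)\in\R^{dN}\setminus\{0\}$. Put
\[
\jj(\V)=\frac1N\sum_{i=1}^N\vv_i\ ,\qquad
\|\V\|_N=\Bigl(\frac1N\sum_{i=1}^N|\vv_i|^2\Bigr)^{1/2}\ .
\]
The map $\jj$ is linear, and $|\jj(\V)|\le\|\V\|_N$ by the Schwarz inequality. Given a field
$\E\in\R^d$, the motion between collisions is
\begin{equation}\label{motion}
\dot\q_i=\vv_i\ ,\qquad \dot\vv_i=\E-\alpha(\V)\,\vv_i\ ,\qquad
\alpha(\V)=\frac{\E\cdot\jj(\V)}{\|\V\|_N^2}\ .
\end{equation}
Each particle carries its own Poisson clock of rate one. When the clock rings, the velocity $\vv$
of that particle is replaced by
\[
R_\n\vv=\vv-2(\vv\cdot\n)\n\ ,
\]
where $\n\in S^{d-1}$ is drawn with probability density $k(\hat\vv\cdot\n)$. Here $k$ is an even
function and $\hat\vv=\vv/|\vv|$; for $\vv=0$ we let $\hat\vv$ be a fixed unit vector. This
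defines the \emph{A process}. Collisions preserve speeds, and \eqref{motion} gives
$\frac{\dd}{\dd t}\|\V\|_N^2=2\E\cdot\jj-2\alpha\|\V\|_N^2=0$. Hence the process is defined for
all times, and $\|\V\|_N$ is constant along every path.

Let $\cC g(\vv)=\int_{S^{d-1}}k(\hat\vv\cdot\n)[g(R_\n\vv)-g(\vv)]\,\dd\n$, and let $\cC_i$ denote
this operator acting on $\vv_i$. The law $W(\Q,\V,t)$ of the A process is the solution of the
master equation
\begin{equation}\label{master}
\partial_tW+\sum_{i=1}^N\Bigl(\vv_i\cdot\nabla_{\q_i}W
+\nabla_{\vv_i}\cdot\bigl[(\E-\alpha(\V)\vv_i)W\bigr]\Bigr)=\sum_{i=1}^N\cC_iW\ .
\end{equation}
The limiting equation, for a probability density $f(\q,\vv,t)$, is
\begin{equation}\label{BE}
\partial_tf+\vv\cdot\nabla_\q f+\nabla_\vv\cdot\bigl[(\E-\tilde\alpha(t)\vv)f\bigr]=\cC f\ ,
\qquad \tilde\alpha(t)=\frac{\E\cdot\tilde\jj(t)}{\tilde u}\ ,
\end{equation}
where
\[
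\tilde\jj(t)=\int\vv f\,\dd\q\,\dd\vv\ ,\qquad \tilde u=\int|\vv|^2f\,\dd\q\,\dd\vv\ .
\]
Solutions of \eqref{master} and \eqref{BE} are understood in the sense of distributions and are
weakly continuous in $t$. Multiplying \eqref{BE} by $|\vv|^2$ shows that $\tilde u$ is conserved,
and we make this part of the notion of solution. The appendix checks that both equations have
unique solutions. Throughout we write
\[
\sigma=\sqrt{\tilde u}\ ,\qquad\kappa=|\E|/\sigma\ ,\qquad\text{so that}\qquad
|\tilde\jj(t)|\le\sigma\ ,\qquad|\tilde\alpha(t)|\le\kappa\ .
\]

\begin{thm}\label{chaos}
Let $d\ge1$, and let $f_0$ be a probability density on $\T^d\times\R^d$ with
$\tilde u=\int|\vv|^2f_0<\infty$. Let $W$ solve \eqref{master} with initial datum
$f_0^{\otimes N}$, and let $f$ solve \eqref{BE} with initial datum $f_0$. Define
\[
\varepsilon_N=\frac{\sigma}{2\sqrt N}
+\int\bigl|\,\|\V\|_N-\sigma\bigr|\,f_0^{\otimes N}\,\dd\Q\,\dd\V\ .
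\]
Then for all $m\le N$, all $t\ge0$ and every $1$-Lipschitz function $\varphi$ on
$(\T^d\times\R^d)^m$, bounded or not,
\begin{equation}\label{chaoseq}
\left|\int\varphi(\q_1,\vv_1,\dots,\q_m,\vv_m)\,W(\Q,\V,t)\,\dd\Q\,\dd\V
-\int\varphi\,f(t)^{\otimes m}\right|\le m(1+t)\bigl(e^{2\kappa t}-1\bigr)\varepsilon_N\ .
\end{equation}
Moreover $\varepsilon_N\to0$ as $N\to\infty$. If $a(0)=\int(|\vv|^2-\tilde u)^2f_0$ is finite,
then
\begin{equation}\label{rate}
\varepsilon_N\le\frac1{\sqrt N}\Bigl(\frac\sigma2+\frac{\sqrt{a(0)}}{\sigma}\Bigr)\ .
\end{equation}
\end{thm}

The main theorem of \cite{BCELM} (Theorem 1.3 there) states that the left side of
\eqref{chaoseq} tends to zero when $m=2$ and $a(0)<\infty$. It is thus contained in
Theorem~\ref{chaos}.

\section{The independent process}

Consider one particle with initial law $f_0$ that collides as above and, between collisions, obeys
\begin{equation}\label{motionB}
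\dot\q=\vv\ ,\qquad\dot\vv=\E-\tilde\alpha(t)\,\vv\ .
\end{equation}
With the function $\tilde\alpha$ regarded as given, \eqref{BE} is the forward equation of this
particle, so its law at time $t$ is $f(t)$ (Lemma~\ref{linear}). The \emph{B process}
$(\widetilde\Q,\widetilde\V)$ consists of $N$ independent copies of this particle.

\subsection{Coupling the A and B processes}

We first arrange that simultaneous collisions never separate two velocities.

\begin{lm}\label{rot}
For $\vv,\w\in\R^d$ there is an orthogonal matrix $S=S(\vv,\w)$, measurable in $(\vv,\w)$, such
that $S\hat\w=\hat\vv$ and
\[
|R_{S\n}\vv-R_\n\w|\le|\vv-\w|\qquad\text{for every }\n\in S^{d-1}\ .
\]
\end{lm}

\begin{proof}
Let $\theta$ be the angle between $\hat\w$ and $\hat\vv$. If $\hat\vv=\pm\hat\w$, take $S=\pm I$.
Otherwise let $S$ rotate $\hat\w$ to $\hat\vv$ in the plane that they span, and fix the orthogonal
complement of that plane. In either case $\x\cdot S\x\ge\cos\theta$ for every unit vector $\x$.
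Take $\x=R_\n\hat\w$. Since $R_{S\n}S=SR_\n$, we have $R_\n\w=|\w|\x$ and
$R_{S\n}\vv=|\vv|S\x$. Therefore
\[
R_{S\n}\vv\cdot R_\n\w\ge|\vv||\w|\cos\theta=\vv\cdot\w\ .
\]
The lengths of the two vectors are unchanged, so their distance has not increased.
\end{proof}

Now build the A process from the B process. Start both from the same configuration and give them
the same clocks. When the $i$th B particle collides with vector $\n$, let the $i$th A particle
collide with vector $S\n$, where $S=S(\vv_i,\tilde\vv_i)$ is computed from the incoming velocities.
Between collisions the A particles follow \eqref{motion}.

Given the past, $\n$ has density $k(\hat\w\cdot\n)$ with $\w=\tilde\vv_i$. Since $S$ is orthogonal
and $S\hat\w=\hat\vv_i$, the vector $\n'=S\n$ has density $k(\hat\vv_i\cdot\n')$. So the process
just built is indeed the A process. The construction is symmetric under permutations of the
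particles.

\begin{thm}[Distance Between the Paths]\label{path}
Under the hypotheses of Theorem~\ref{chaos}, the coupled processes satisfy
\[
\EE\sup_{0\le s\le t}\|\V(s)-\widetilde\V(s)\|_N\le\bigl(e^{2\kappa t}-1\bigr)\varepsilon_N
\qquad\text{for all }t\ge0\ .
\]
\end{thm}

\section{Proof of Theorem \ref{path}}

Let $D(t)=\|\V(t)-\widetilde\V(t)\|_N$, and let $r=\|\V(t)\|_N$, which is positive and independent
of $t$. Abbreviate $\alpha=\alpha(\V(t))$ and $\jj=\jj(\V(t))$. Between collisions,
\eqref{motion} and \eqref{motionB} give
\[
\frac{\dd}{\dd t}(\V-\widetilde\V)=-\tilde\alpha\,(\V-\widetilde\V)-(\alpha-\tilde\alpha)\,\V\ .
\]
At collisions $D$ does not increase, by Lemma~\ref{rot}. Since $D(0)=0$ and
$|\tilde\alpha|\le\kappa$,
\begin{equation}\label{D}
D(t)\le\int_0^t\bigl(\kappa D+r\,|\alpha-\tilde\alpha|\bigr)\,\dd s\ .
\end{equation}

The factor $r$ removes the singularity of $\alpha$. Indeed, as one sees by expanding the bracket,
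\begin{equation}\label{key}
r\,(\alpha-\tilde\alpha)
=\E\cdot\Bigl(\frac{\jj}{r}-\frac{r\,\tilde\jj}{\sigma^2}\Bigr)
=\frac{\E}{\sigma}\cdot\Bigl[\,\jj-\tilde\jj
+(\sigma-r)\Bigl(\frac{\jj}{r}+\frac{\tilde\jj}{\sigma}\Bigr)\Bigr]\ .
\end{equation}
The vectors $\jj/r$ and $\tilde\jj/\sigma$ have length at most one, and
$|\jj-\tilde\jj|\le D+|\jj(\widetilde\V)-\tilde\jj|$. Hence
\[
r\,|\alpha-\tilde\alpha|\le\kappa\,(D+2\xi)\ ,\qquad\text{where}\qquad
\xi(s)=\tfrac12\bigl|\jj(\widetilde\V(s))-\tilde\jj(s)\bigr|+|r-\sigma|\ .
\]
Inserting this in \eqref{D} gives $D(t)\le2\kappa\int_0^t(D+\xi)\,\dd s$. By Gronwall's
inequality, on every path,
\begin{equation}\label{gron}
\sup_{0\le s\le t}D(s)\le2\kappa\int_0^te^{2\kappa(t-s)}\,\xi(s)\,\dd s\ .
\end{equation}

The velocities $\tilde\vv_i(s)$ are independent, with mean $\tilde\jj(s)$ and second moment
$\sigma^2$, so $\EE|\jj(\widetilde\V(s))-\tilde\jj(s)|^2\le\sigma^2/N$. Also $r=\|\V(0)\|_N$. Thus
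$\EE\,\xi(s)\le\varepsilon_N$ for all $s$, and taking expectations in \eqref{gron} proves the
theorem. \qed

\section{Convergence of the marginals}

\begin{proof}[Proof of Theorem~\ref{chaos}]
By permutation symmetry, the Schwarz inequality and Theorem~\ref{path}, for each $i$ and each
$s\le t$,
\[
\EE|\vv_i(s)-\tilde\vv_i(s)|=\EE\,\frac1N\sum_{l=1}^N|\vv_l(s)-\tilde\vv_l(s)|
\le\EE D(s)\le\bigl(e^{2\kappa t}-1\bigr)\varepsilon_N\ .
\]
The distance on the torus between $\q_i(t)$ and $\tilde\q_i(t)$ is at most
$\int_0^t|\vv_i-\tilde\vv_i|\,\dd s$. So the expected distance in phase space between the $i$th
particles of the two processes at time $t$ is at most $(1+t)(e^{2\kappa t}-1)\varepsilon_N$.

The two integrals in \eqref{chaoseq} are the expectations of $\varphi$ evaluated on the first $m$
particles of the A and B processes. They exist because $\varphi$ grows at most linearly. Summing
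the last bound over $i\le m$ gives \eqref{chaoseq}.

Finally,
\[
\EE|r-\sigma|\le\frac1\sigma\,\EE|r^2-\sigma^2|
=\frac1\sigma\,\EE\Bigl|\frac1N\sum_{i=1}^N|\vv_i(0)|^2-\tilde u\Bigr|\ .
\]
This tends to zero by the law of large numbers in $L^1$. If $a(0)<\infty$, it is at most
$\sigma^{-1}\sqrt{a(0)/N}$ by the Schwarz inequality, which gives \eqref{rate}.
\end{proof}

\begin{remark}
The A particles need not be independent initially. Suppose only that the $N$ pairs of initial
states are exchangeable, with $\V(0)\neq0$ and with the B states independent of law $f_0$. Then
\eqref{gron} holds with the extra term $e^{2\kappa t}D(0)$, and
$|r-\sigma|\le D(0)+|\,\|\widetilde\V(0)\|_N-\sigma|$. Hence the left side of \eqref{chaoseq}
still tends to zero, provided that $\EE D(0)\to0$ and
$\EE\,\mathrm{dist}(\q_1(0),\tilde\q_1(0))\to0$.
\end{remark}

\appendix

\section{Solutions of the master and kinetic equations}

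We record the standard facts that give meaning to the statement of Theorem~\ref{chaos}.

\begin{lm}\label{linear}
Let $\beta$ be a continuous function. The linear equation obtained from \eqref{BE} by writing
$\beta$ for $\tilde\alpha$ has exactly one weakly continuous probability solution with initial
datum $f_0$. It is the law of the particle \eqref{motionB} with friction $\beta$. Likewise, the
law of the A process is the only such solution of \eqref{master} on $\{\V\ne0\}$.
\end{lm}

\begin{proof}
In both cases the process follows a globally defined $C^1$ flow $\Phi_{s,t}$ and jumps at a
constant rate $\lambda$ (equal to $1$ or $N$) according to a Markov kernel $P$. Conditioning on the
last jump shows that its law satisfies, for $\psi\in C^1_c$,
\begin{equation}\label{duh}
\int\psi\,\dd\mu_t=e^{-\lambda t}\int\psi\circ\Phi_{0,t}\,\dd\mu_0
+\lambda\int_0^te^{-\lambda(t-s)}\int P(\psi\circ\Phi_{s,t})\,\dd\mu_s\,\dd s\ .
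\end{equation}
Differentiating in $t$ gives the forward equation. Conversely, any solution satisfies
\eqref{duh}, as one sees by testing it with $e^{-\lambda(t-s)}\psi\circ\Phi_{s,t}$ on
$0\le s\le t$. If $\delta$ is the supremum over $[0,t]$ of the total variation distance between two
solutions with the same initial datum, then \eqref{duh} gives
$\delta\le(1-e^{-\lambda t})\delta$. So $\delta=0$.
\end{proof}

These laws have densities, since the flows and the collisions preserve absolute continuity.

\begin{prop}
Equation \eqref{BE} has exactly one solution with initial datum $f_0$.
\end{prop}

\begin{proof}
By rotational symmetry, the mean of $R_\n\vv$ in a collision is $(1-\rho)\vv$, where the constant
$\rho=2\int(\hat\vv\cdot\n)^2k(\hat\vv\cdot\n)\,\dd\n$ is nonnegative. For the particle with
continuous friction $\beta$, the speed is bounded on bounded time intervals by a constant times
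$1+|\vv(0)|$. The moments $y=\EE(\E\cdot\vv)$ and $h=\EE|\vv|^2$ are therefore finite, and they
solve the linear system
\begin{equation}\label{mom}
\dot y=|\E|^2-(\beta+\rho)\,y\ ,\qquad\dot h=2y-2\beta h\ .
\end{equation}

Suppose that $f$ solves \eqref{BE}. Then $\tilde\alpha$ is continuous, because $f$ is weakly
continuous with bounded second moment. By Lemma~\ref{linear}, $f$ is the law of the particle with
friction $\beta=\tilde\alpha$. Thus $y=\tilde u\beta$, and \eqref{mom} gives
\begin{equation}\label{ric}
\dot\beta=\kappa^2-\rho\beta-\beta^2\ ,\qquad
\beta(0)=\frac1{\tilde u}\int\E\cdot\vv\,f_0\ \in[-\kappa,\kappa]\ .
\end{equation}
This determines $\beta$, and hence $f$.

For existence, note that the right side of \eqref{ric} equals $\mp\rho\kappa$ at
$\beta=\pm\kappa$. So its solution $\beta$ stays in $[-\kappa,\kappa]$ and is global. Let $f$ be
the law of the particle with this friction. The pair $(\tilde u\beta,\tilde u)$ solves \eqref{mom}
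with the same initial values as $(y,h)$, so the two pairs coincide. Hence $f$ has second moment
$\tilde u$ and $\beta=\E\cdot\tilde\jj/\tilde u$, which means that $f$ solves \eqref{BE}.
\end{proof}

\end{document}
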